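\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H_q}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\near}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\PGL}{PGL}

\title[Maximal curves without automorphisms]{The Largest Genus of a Maximal Curve without Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
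We determine the largest genus of an $\F_{q^2}$-maximal curve with trivial automorphism group, together with all curves attaining it, for every odd $q\ge 24^3$ and every even $q\ge2^{18}$. This genus is asymptotic to $q^2/(2m)$, where $m\in\{20,21,24,39,48,54\}$ is the least order of a self-normalizing subgroup of $\PGU(3,q)$. We show that $\F_{q^2}$-maximal curves with trivial automorphism group exist for every prime power $q>16$. We also find the exact genus above which the number of automorphisms of a maximal curve must grow linearly with $q$. The upper bounds combine an analysis of small unitary subgroups with a recent theorem of Ma and Wang.
\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^h$ be a prime power. A smooth, projective, geometrically irreducible curve $\X$ of genus $g$ over $\F_{q^2}$ has at most $q^2+1+2gq$ rational points, and it is \emph{maximal} when it has exactly this many. The maximal curve of largest genus is the Hermitian curve
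\[
\HH:\quad X^{q+1}+Y^{q+1}+Z^{q+1}=0,\qquad g(\HH)=\frac{q(q-1)}2 ,
\]
and all of its quotients are again maximal; see \cite[Chapter~10]{HKT}.

We write $\Aut(\X)$ for the automorphism group over $\Fbar$. For $q>2$ the group $\Aut(\HH)=\PGU(3,q)$ has order close to $q^8$, and the other classical maximal curves are highly symmetric as well. Such examples support the heuristic that many points bring many automorphisms.

Borges and Reis \cite{BR} showed that the heuristic has limits. For $p>3$ and suitable divisors of $q+1$, they found hyperelliptic maximal curves with $\Aut(\X)\simeq C_2$, of unbounded genus $g<q/12$. They raised the existence of families with trivial group, and asked how large the genus can be in the hyperelliptic case. Bartoli, Borges, Timpanella and Zini \cite{BBTZ} obtained the trivial group in every characteristic. Their families require $h\ge4$ and have $g\le q/8$. Tafazolian \cite{Taf} used the quotient of a Fermat curve by $S_3$ to obtain curves over $\mathbb Q$ with CM Jacobian and trivial automorphism group. The same quotient, in positive characteristic, plays a central role below.

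Two questions remain once examples are known: over which fields do such curves exist, and how large can their genus be? Set
\[
\nu(q)=\max\{g(\X):\ \X \text{ is $\F_{q^2}$-maximal and } \Aut(\X)=1\}.
\]
In this paper we prove existence for all $q>16$ and compute $\nu(q)$ exactly for all $q$ beyond an explicit bound. The answer is expressed through the numbers $m(q)$ and $\gamma(q)$ in the following table, where $\near{t}$ is the integer nearest to $t$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
 &\text{condition on } q=p^h& m(q)&\text{group}&\gamma(q)\\ \hline
\text{(a)}&p=5&20&C_5\rtimes C_4&(q-1)(q-5)/40\\
\text{(b)}&p\ne5,\ 7\mid q^3+1,\ 3\nmid q+1&21&C_7\rtimes C_3&\near{q(q-1)/42}\\
\text{(c)}&\text{any other odd } q&24&S_4&\near{(q-5)^2/48}\\
\text{(d)}&p=2,\ h\equiv2 \pmod 4&39&C_{13}\rtimes C_3&\near{q(q-1)/78}\\
\text{(e)}&p=2,\ h\equiv0 \pmod 4&48&C_4^2\rtimes C_3&q(q-4)/96\\
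\text{(f)}&p=2,\ h\text{ odd}&54&C_3^2\rtimes S_3&\near{(q-8)^2/108}
\end{array}
\]
Every prime power falls into exactly one case. The group-theoretic core of the paper is the following statement.

\begin{theorem}\label{thm:group}
Let $q>m(q)$. The least order of a self-normalizing subgroup of $\PGU(3,q)$ is $m(q)$. The self-normalizing subgroups of this order form one conjugacy class, except in case \textup{(e)}, where they form $q/4$ classes.
\end{theorem}

It leads to our main result.

\begin{theorem}\label{thm:main}
Let $q>16$ be a prime power.
\begin{enumerate}[\upshape (i)]
\item There is an $\F_{q^2}$-maximal curve with trivial automorphism group.
\item If $q\ge3m(q)$, there is such a curve of genus $\gamma(q)$.
\item If $q\ge m(q)^3$, then $\nu(q)=\gamma(q)$. Up to isomorphism, this maximum is attained by exactly one curve, except in case \textup{(e)}, where it is attained by exactly $q/4$ curves.
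\end{enumerate}
\end{theorem}

Part (iii) covers all odd $q\ge24^3$ and all even $q\ge2^{18}$. The same analysis locates the genus at which the heuristic above becomes true.

\begin{theorem}\label{thm:threshold}
Put
\[
(m_0,\gamma_0)=
\begin{cases}
\bigl(9,\ (q^2-q+16)/18\bigr),& q\equiv2\pmod3,\\
\bigl(12,\ (q-1)(q-3)/24\bigr),& q\text{ odd},\ q\not\equiv2\pmod 3,\\
\bigl(m(q),\ \gamma(q)\bigr),& q\text{ a power of }4,
\end{cases}
\]
and assume $q\ge m_0^3$. Every $\F_{q^2}$-maximal curve of genus greater than $\gamma_0$ has at least $q/m_0$ automorphisms, while some $\F_{q^2}$-maximal curve of genus $\gamma_0$ has at most $24$.
\end{theorem}

Sections~\ref{sec:aux}--\ref{sec:proof} establish Theorem~\ref{thm:group}. Theorems~\ref{thm:main} and~\ref{thm:threshold} are proved in Section~\ref{sec:curves}, and Section~\ref{sec:final} records explicit families and what is left open.

\begin{remark}
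Parts (ii) and (iii) of Theorem~\ref{thm:main}, and Theorem~\ref{thm:threshold}, rely on two results from the preprint \cite{MW} of Ma and Wang, stated below as Theorem~\ref{thm:MW}. Part (i) uses them only when $q\ge256$ is a power of $4$. Theorem~\ref{thm:group} does not use them.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

From now on $q>2$, $U=\PGU(3,q)$, and $N(G)$ is the normalizer in $U$ of a subgroup $G$. A point is called rational if it is defined over $\F_{q^2}$.

\subsection{The unitary group}\label{ss:unitary}
The facts in this subsection are standard; see \cite{GSX}, \cite[Appendix~A]{HKT} and \cite[Section~2]{MZ}. The group $U$ has order $q^3(q^3+1)(q^2-1)$ and is the fixed group of a Steinberg endomorphism $\sigma$ of $\PGL_3(\Fbar)$.

In the model $y^q+y=x^{q+1}$ of $\HH$, the stabilizer $B$ of the point at infinity consists of the maps
\[
[a,b,c]:(x,y)\longmapsto(ax+b,\ a^{q+1}y+ab^qx+c),
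\]
with $a,b,c\in\F_{q^2}$, $a\ne0$ and $c^q+c=b^{q+1}$. They satisfy
\begin{equation}\label{eq:borel}
\begin{aligned}
{}[1,b,c]\,[1,b',c']&=[1,\ b+b',\ c+c'+b^qb'],\\
[a,0,0]\,[1,b,c]\,[a,0,0]^{-1}&=[1,\ ab,\ a^{q+1}c].
\end{aligned}
\end{equation}
The group $U$ is transitive on the rational points of $\HH$. A nontrivial $p$-subgroup fixes exactly one point of $\HH$, and that point is rational. The stabilizer of a rational point outside $\HH$ has a central subgroup of order $q+1$, made of homologies.

Up to conjugacy in $U$, there are three $\sigma$-stable maximal tori of $\PGL_3(\Fbar)$. Each fixes the vertices of a triangle, and the stabilizers in $U$ of these triangles are
\begin{equation}\label{eq:tori}
T_0\rtimes S_3,\qquad T_1\rtimes C_3,\qquad C_{q^2-1}\rtimes C_2 .
\end{equation}
Here $T_0\simeq C_{q+1}^2$ is the diagonal group of the Fermat model of $\HH$, the group $S_3$ permutes the coordinates, and $T_1$ is cyclic of order $q^2-q+1$. The third group fixes a rational point. In the first two groups, $\tau$ denotes an element of order $3$ of the complement. It acts on $T_i$ with $1+\tau+\tau^2=0$, so $T_i$ is a module over $\mathbb Z[\omega]$, $\omega=e^{2\pi i/3}$. On a finite $\mathbb Z[\omega]$-module, $1-\tau$ is bijective exactly when the order is prime to $3$. For $d\mid q+1$ we put
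\[
T[d]=\{t\in T_0:t^d=1\},\qquad \Gamma_d=T[d]\rtimes S_3 .
\]

Finally, for $G\le U$ one has
\begin{equation}\label{eq:RH}
q^2-q-2=|G|\bigl(2g(\HH/G)-2\bigr)+\sum_{1\ne s\in G}i(s).
\end{equation}
The number $i(s)$ depends only on the conjugacy class of $s$. It equals $q+2$ for $s=[1,0,c]$ and $q+1$ for a homology. It equals $2$ for $[1,b,c]$ with $b\ne0$, for $[a,0,0]$ with $a^{q+1}\ne1$, and for $\tau$ when $3\nmid q+1$. It equals $3$ on $T_1$, and $0$ on the elements of $T_0$ that are not homologies.

\subsection{Quotients of the Hermitian curve}
Let $\X$ be $\F_{q^2}$-maximal of genus at least $2$. All its automorphisms are defined over $\F_{q^2}$ \cite[Theorem~3.10]{GSY}, and the divisor class of $(q+1)P$ is the same for all rational points $P$ \cite[Chapter~10]{HKT}. This class is therefore invariant under $\Aut(\X)$.

The group $N(G)/G$ embeds in $\Aut(\HH/G)$. Thus, as observed in \cite{BBTZ}, a quotient without automorphisms comes from a self-normalizing subgroup.

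\begin{theorem}[{Ma--Wang \cite[Theorems A(i) and B]{MW}}]\label{thm:MW}
Let $\X$ be an $\F_{q^2}$-maximal curve of genus $g$.
\begin{enumerate}[\upshape 1.]
\item Let $k$ be an integer with $2\le k\le q^{1/3}$. Then $\X\simeq\HH/G$ for some $G\le U$ with $|G|\le k$ if and only if
\[
g>\frac{(q+1)^2}{2(k+1)}+\frac{(k-3)(q+1)}2+1 .
\]
\item If $g\ge2$ and $f:\HH\to\X$ is a separable cover of degree at most $q/3$, then $f$ is Galois, and every separable cover $\HH\to\X$ equals $f\circ\beta$ for some $\beta\in U$.
\end{enumerate}
\end{theorem}

By part 2, if $|G|\le q/3$ and $g(\HH/G)\ge2$, then $\Aut(\HH/G)=N(G)/G$, and the curve $\HH/G$ determines $G$ up to conjugacy.

\subsection{The symmetric quotient of a Fermat curve}
For $n\ge6$ prime to $p$, let $\Y_n$ be the quotient of $u^n+v^n+w^n=0$ by $S_3$. If $nd=q+1$, then $\Y_n=\HH/\Gamma_d$ through $(u,v,w)=(X^d,Y^d,Z^d)$, so $\Y_n$ is $\F_{q^2}$-maximal. Let $e_1,e_2,e_3$ be the elementary symmetric functions of $u,v,w$, and put $x=-e_2/e_1^2$ and $y=e_3/e_1^3$. By Waring's formula, $\Y_n$ has the plane model $\Psi_n=0$, where
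\begin{equation}\label{eq:Psi}
\Psi_n(x,y)=\sum_{a+2b+3c=n}\frac{n\,(a+b+c-1)!}{a!\,b!\,c!}\,x^by^c\in\mathbb Z[x,y].
\end{equation}

\begin{lemma}\label{lem:Yn}
The genus of $\Y_n$ is $\near{(n-3)^2/12}$. A basis of its regular differentials is given by $x^by^c\,dx/\partial_y\Psi_n$ with $2b+3c\le n-6$.
\end{lemma}

\begin{proof}
Let $\epsilon_j=0$ if $j\mid n$, and $\epsilon_j=1$ otherwise. A transposition contributes $n+\epsilon_2$ to the degree of the different. For odd $p$ this is its number of fixed points. For $p=2$, the map $u\leftrightarrow v$ fixes only $(1:1:0)$, where $w/v$ is a local parameter and $w/u-w/v$ has order $n+1$. The fixed scheme of a $3$-cycle is given by $(1:t:t^2)$ with $t^3=1$ and $1+t^n+t^{2n}=0$, and it has length $2\epsilon_3$. Riemann--Hurwitz now gives $12g=(n-3)^2+3-3\epsilon_2-4\epsilon_3$.

By adjunction on a smooth toric compactification, every regular differential is a combination of the $x^by^c\,dx/\partial_y\Psi_n$ with $(b+1,c+1)$ interior to the Newton polygon of $\Psi_n$. This forces $2b+3c\le n-6$. There are $\near{(n-3)^2/12}$ such pairs, so they give a basis.
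\end{proof}

\subsection{The extremal subgroups}

\begin{definition}
According to the case of the table to which $q$ belongs, a subgroup of $U$ is \emph{extremal} if it is conjugate to one of the following.
\begin{itemize}
\item In case (a): $\{[a,b,b^2/2]:a\in\F_5^*,\ b\in\F_5\}$.
\item In cases (b) and (d): $D\rtimes\langle\tau\rangle$, where $D$ is a $\tau$-stable subgroup of $T_0$ or $T_1$ of order $\ell=7$ and $\ell=13$, respectively.
\item In cases (c) and (f): $\Gamma_2$ and $\Gamma_3$, respectively.
\item In case (e): $E_\theta=\{[a,b,\theta b^2+c]:a\in\F_4^*,\ b,c\in\F_4\}$, where $\theta^q+\theta=1$.
\end{itemize}
\end{definition}

For even $q$, one has $7\nmid q^3+1$, and $13\mid q^3+1$ exactly when $h\equiv2\pmod4$. In particular $\ell\mid q^3+1$ and $3\nmid q+1$ in both (b) and (d).

\begin{lemma}\label{lem:extremal}
Every extremal subgroup $G$ is self-normalizing, has order $m(q)$, and satisfies $g(\HH/G)=\gamma(q)$. The extremal subgroups form $q/4$ conjugacy classes in case \textup{(e)} and one class otherwise. Moreover, $\Gamma_2$ is self-normalizing for every odd $q$.
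\end{lemma}

\begin{proof}
\emph{Cases \textup{(a)} and \textup{(e)}.} Put $r=5$ or $r=4$, respectively. By \eqref{eq:borel}, $G=P\rtimes C$, where $P$ is a $p$-group and $C=\{[a,0,0]:a\in\F_r^*\}$. Suppose that $\beta\in U$ conjugates $G$ onto a group $G'$ of the same displayed form. Then $\beta\in B$. The complements in $G'$ are conjugate, so after multiplying $\beta$ by an element of $G'$ we may assume that it normalizes $C$. Some $a\in\F_r^*$ has $a^{q+1}\ne1$, so \eqref{eq:borel} gives $\beta=[a',0,0]$. Then $a'\F_r=\F_r$, that is, $\beta\in C$. Hence $G'=G$ and $N(G)=G$.

There are $q$ choices of $\theta$, and $E_\theta=E_{\theta'}$ exactly when $\theta-\theta'\in\F_4$. This gives $q/4$ classes in case (e). The sum in \eqref{eq:RH} is $5(q+1)+2\cdot14$ in case (a) and $3(q+2)+2\cdot44$ in case (e), which yields the genus.

\emph{Cases \textup{(b)} and \textup{(d)}.} The prime $\ell$ divides $|T_i|$ for exactly one $i\in\{0,1\}$. If $i=1$ there is one choice of $D$. If $i=0$ there are two, the eigenspaces of $\tau$ on $T[\ell]$, and a transposition exchanges them. The group $D$ fixes exactly three points, so $N(G)$ lies in the corresponding group \eqref{eq:tori}, and hence in $T_i\rtimes\langle\tau\rangle$. An element $t\in T_i$ normalizes $G$ if and only if $t^{1-\tau}\in D$. As $3\nmid|T_i|$, this means $t\in D$. The sum in \eqref{eq:RH} is $4\ell+3i(\ell-1)$, whence
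\[
g(\HH/G)=\frac{q(q-1)+(2-3i)(\ell-1)}{6\ell}=\gamma(q).
\]

\emph{The groups $\Gamma_2$ for odd $q$, and $\Gamma_3$ in case \textup{(f)}.} The subgroup $T[2]$ is the largest normal $2$-subgroup of $\Gamma_2$. For $p=2$, the subgroup $T[3]$ is generated by the homologies of $\Gamma_3$. So $N(\Gamma_d)$ normalizes $T[d]$ and lies in $T_0\rtimes S_3$. If $t\in T_0$ normalizes $\Gamma_d$, then $t^d$ commutes with every transposition, and therefore $t^d=1$. The genus is given by Lemma~\ref{lem:Yn} with $n=(q+1)/d$.
\end{proof}

\section{A reduction to triangles}\label{sec:reduction}

In this section $G\le U$ satisfies
\begin{equation}\label{eq:hyp}
|G|\le m(q)\qquad\text{and}\qquad|N(G)|<q .
\end{equation}
In particular $G$ is nontrivial, and it is solvable because $|G|<60$. We begin with the groups that have a fixed point.

\begin{lemma}\label{lem:point}
If $G$ fixes a rational point of the plane, then either $G$ is extremal, or $p=7$, $|G|=21$ and $N(G)\ne G$.
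\end{lemma}

\begin{proof}
The point lies on $\HH$, since otherwise $G$ is centralized by a group of order $q+1$. After conjugation, $G=P\rtimes C\le B$, with $P$ a $p$-group and $C=\langle[a,0,0]\rangle$. Put
\[
V=\{b:[1,b,c]\in P\text{ for some }c\},\qquad W=\{c:[1,0,c]\in P\}.
\]
By \eqref{eq:borel}, these are vector spaces over $\F_p(a)$ and $\F_p(a^{q+1})$, respectively, and $|G|=|V|\,|W|\,|C|$. If $a^{q+1}=1$, the $q$ elements $[1,0,c]$ centralize $G$. If $V=0$, the $q+1$ elements $[a',0,0]$ with $a'^{\,q+1}=1$ centralize $G$. Thus $a^{q+1}\ne1$ and $V\ne0$. In particular $a\ne\pm1$ and $|C|\ge3$.

Let $p$ be odd. Then $|P|\le8$, while $\F_p(a)$ has at least five elements. Hence $p\in\{5,7\}$, $a\in\F_p$ and $|P|=|V|=p$. Conjugating by some $[a',0,0]$, we may assume that $P$ is generated by $[1,1,\frac12+c]$. The $j$th power of this element is $[1,j,\frac{j^2}2+jc]$, and its conjugate by $[a,0,0]$ is $[1,a,\frac{a^2}2+a^2c]$. So $ac=a^2c$ and $c=0$. For $p=5$ we get $|C|=4$, and $G$ is extremal. For $p=7$ we get $|C|=3$, and $[-1,0,0]\in N(G)\setminus G$.

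Let $p=2$. Since $[1,b,c]^2=[1,0,b^{q+1}]$, we have $W\ne0$, so $|V|,|W|\ge4$. From $|G|\le54$ we obtain $|V|=|W|=4$ and $|C|=3$. The condition $a^{q+1}\ne1$ makes $h$ even, and $48\le m(q)$ puts us in case (e). We may assume $V=\F_4$. Then $1\in W$, so $W=\F_4$. Choosing $\theta$ with $[1,1,\theta]\in P$ gives $G=E_\theta$.
\end{proof}

\begin{proposition}\label{prop:triangle}
If $G$ fixes no rational point, then one of the following holds.
\begin{enumerate}[\upshape 1.]
\item $q\equiv2\pmod3$, $|G|=36$ and $N(G)\ne G$.
\item After conjugation, $G$ lies in $T_0\rtimes S_3$ or $T_1\rtimes C_3$. Its intersection $D$ with the corresponding $T_i$ is nontrivial, and $G/D$ is $C_3$ or $S_3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be a minimal normal subgroup of $G$. It is elementary abelian, and it is not a $p$-group, since $G$ would then fix a rational point of $\HH$.

Suppose that $A$ is not diagonalizable. Then its preimage in $\mathrm{SL}_3$ is nonabelian, so $A\simeq C_3^2$ acts irreducibly. Such a group is its own centralizer in $\PGL_3(\Fbar)$, and its normalizer there is the Hessian group $A\rtimes\mathrm{SL}_2(3)$. The Sylow $3$-subgroups of $U$ are cyclic when $q\equiv1\pmod 3$, so $q\equiv2\pmod3$. By minimality, $G/A$ acts irreducibly on $A$. As $|G/A|\le6$, we get $G/A\simeq C_4$, so $G$ has index two in $A\rtimes Q_8$. For $\beta$ in the latter group, $\beta^{-1}\sigma(\beta)$ centralizes $G$, because $\sigma$ fixes $G$ pointwise. The centralizer of $G$ is trivial, so $\beta\in U$. This is the first alternative.

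Suppose that $A$ is diagonalizable. If it had only two eigenspaces, its isolated fixed point would be rational and fixed by $G$. So $A$ fixes exactly three points, and the identity component of its centralizer is a $\sigma$-stable maximal torus normalized by $G$. Hence $G$ lies in one of the groups \eqref{eq:tori}, necessarily one of the first two, and $A\le D$. In the first case $G$ is transitive on the three vertices, as these are rational. In the second case $G\not\le T_1$, because $T_1$ is abelian of order greater than $q$.
\end{proof}

\section{Proof of Theorem~\ref{thm:group}}\label{sec:proof}

We prove a more precise statement, which is also needed for Theorem~\ref{thm:threshold}.

\begin{proposition}\label{prop:small}
Suppose that $G$ satisfies \eqref{eq:hyp} and is not extremal. Then $N(G)\ne G$, and one of the following holds.
\begin{enumerate}[\upshape 1.]
\item $q\equiv2\pmod3$ and $|G|\ge9$.
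\item $q$ is odd, $q\not\equiv2\pmod3$, and either $|G|=21$ or $G$ is conjugate to $T[2]\rtimes\langle\tau\rangle\simeq A_4$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:point} and Proposition~\ref{prop:triangle}, we may assume the second alternative of that proposition. Then $D$ is a nonzero $\mathbb Z[\omega]$-module of order at most $18$, so
\[
|D|\in\{3,4,7,9,12,13,16\}.
\]
Every prime factor of $|D|$ divides $q^3+1$. A module of order $d^2$ with $d\in\{2,3\}$ is killed by $d$, so in that case $D=T[d]$. We distinguish three cases.

\begin{enumerate}[(i)]
\item \emph{$G/D\simeq S_3$.} Here $D\le T_0$ and $|D|\le9$. If $D$ is cyclic, then $\tau$ acts trivially on it, so $|D|=3$ and $3\mid q+1$. In that case $D$ consists of the elements of $T[3]$ of determinant $1$, the entries being taken to be cube roots of unity. It contains the commutators of $T[3]$ with $G$, so $T[3]\le N(G)$, and alternative 1 holds.

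Otherwise $D=T[d]$ with $d\in\{2,3\}$. The transpositions lift to involutions of $G$. For $d=3$ this holds because $|D|$ is odd, and for $d=2$ because the normalizer of a Sylow $3$-subgroup is a complement to $D$. Two such lifts have the form
\[
(X:Y:Z)\mapsto(aY:a^{-1}X:Z),\qquad (X:Y:Z)\mapsto(X:bZ:b^{-1}Y).
\]
Rescaling $X$ and $Z$ by $(q+1)$th roots of unity gives $a=b=1$, so $G=\Gamma_d$. As $|G|\le m(q)$, this group is extremal, contrary to the hypothesis.

\item \emph{$G/D\simeq C_3$ and $3\nmid q+1$.} Then $3\nmid|T_i|$, and Sylow's theorem allows us to assume $G=D\rtimes\langle\tau\rangle$. If $|D|$ is even, then $q$ is odd and $|G|\le24$. So $D=T[2]$, the group $\Gamma_2$ normalizes $G$, and alternative 2 holds. If $|D|=7$ or $13$, the conditions $|D|\mid q^3+1$ and $3|D|\le m(q)$ put $q$ in case (b) or (d), respectively. Then $G$ is extremal, contrary to the hypothesis.

\item \emph{$G/D\simeq C_3$ and $3\mid q+1$.} Then $|G|\ge9$, and it remains to show $N(G)\ne G$. Every $t\in T_i$ with $t^{1-\tau}\in D$ normalizes $G$, so we are done if $3$ divides $[T_i:D]$. Assume that $D$ contains the Sylow $3$-subgroup of $T_i$.

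If $i=0$, then $|D|=9$ and $G$ is a Sylow $3$-subgroup of $T_0\rtimes S_3$. It is conjugate to $T[3]\rtimes\langle\tau\rangle$, which is normal in $\Gamma_3$. If $i=1$, then $|D|=3$, because $|T_1|$ is odd and not divisible by $9$. As $27$ divides $|U|$, the group $G$ is a proper subgroup of a $3$-group, and again $N(G)\ne G$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Since $q>m(q)$, a self-normalizing subgroup of order at most $m(q)$ satisfies \eqref{eq:hyp}. It is extremal by Proposition~\ref{prop:small}, and Lemma~\ref{lem:extremal} gives the rest.
\end{proof}

\section{Special curves and their automorphisms}\label{sec:curves}

\subsection{The curves $\Y_n$}
Theorem~\ref{thm:MW} applies to $\Gamma_2$ only for $q\ge72$, and to $\Gamma_3$ only for $q\ge162$. To reach smaller fields we argue directly on the surface
\[
\Sigma=\PP^2/\Gamma_d=\operatorname{Proj}\Fbar[e_1,e_2,e_3]=\PP(1,2,3).
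\]
Let $\pi:\PP^2\to\Sigma$ be the quotient map, and let $R_j$ be the space of symmetric forms of degree $j$ in $u,v,w$. Then $\dim R_6=7$ and $\dim R_{12}=19$.

The space $R_6$ embeds $\Sigma$ in $\PP^6$ as a toric surface of degree $6$. Its coordinate ring $\bigoplus_jR_{6j}$ is Cohen--Macaulay, and a general hyperplane section is an elliptic normal sextic. Hence the ideal of $\Sigma$ is generated by nine quadrics, and their syzygies are generated by linear ones \cite[Chapter~6]{Eis}.

The curve $\Y_n$ maps birationally onto its image in $\Sigma$. Let $M$ be the hyperplane class on $\Y_n$, which has degree $n$. Pulling back to the Fermat curve shows that
\begin{equation}\label{eq:sections}
H^0(\Y_n,jM)=R_{6j}\qquad\text{whenever }6j<n .
\end{equation}

\begin{theorem}\label{thm:Yn}
Let $q\ge25$ be odd and $d=2$, or let $q\ge128$ be an odd power of $2$ and $d=3$. If $n=(q+1)/d$, then $\Aut(\Y_n)=1$.
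\end{theorem}

\begin{proof}
Let $\widetilde\Gamma=\mu_d^3\rtimes S_3\le\mathrm{GL}_3$ be the monomial group above $\Gamma_d$. Write $P\cdot Q$ for the standard bilinear form, and set
\[
\Phi(P,Q)=\prod_{s}(sP\cdot Q),
\]
where $s$ runs over representatives of $\widetilde\Gamma$ modulo scalars. Applying $t\in\widetilde\Gamma$ to $P$ multiplies $\Phi$ by the transfer of $t$ to the scalar subgroup, which is $t^{6d^2}=1$. The same holds for $Q$, since $\widetilde\Gamma$ is closed under transposition. Thus $\Phi\in R_{6d}\otimes R_{6d}$. The curves $\Phi(\,\cdot\,,Q)=0$ on $\Sigma$ are exactly the images of lines under $\pi$.

Let $\varphi$ be the $q$th power map. For $P,Q\in\HH$, one has $P\cdot Q=0$ if and only if $Q=\varphi(P)$ or $P=\varphi(Q)$. So the zero set of $\Phi$ on $\Y_n\times\Y_n$ is the union of the graph of $\varphi$ and its transpose. Taking $Q$ rational shows that $dM$ is the class of $(q+1)\varphi(Q)$.

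Now let $\alpha\in\Aut(\Y_n)$. By the above, $\alpha^*(dM)\sim dM$.

\emph{Step 1: $\alpha$ is induced by an automorphism of $\Sigma$.}
If $d=3$, then $\alpha$ acts projectively on $H^0(3M)=R_{18}$. In the embedding by $R_{18}$, the surface $\Sigma$ is an intersection of quadrics. Since $n>36$, the quadrics containing $\Y_n$ are exactly those containing $\Sigma$. Hence $\alpha$ preserves $\Sigma$.

If $d=2$, then $n>12$, and the same argument works in $\PP^6$ once we know that $M'=\alpha^*M$ is equivalent to $M$. Suppose it is not, and let $E\in|M|$ be general. Then $h^0(M'-E)=0$ and $h^0(M')=7$, so some seven points of $E$ impose independent conditions on $|M'|$.

The series $|M|$ contains $1,x,x^2,y,y^2$, and one of $x,y$ is separating. So its generic orders begin with $0,1,2$. As $p$ is odd, the curve in $\PP^6$ is reflexive, and the monodromy group of $E$ is $S_n$ \cite{BH,Rat}. Therefore \emph{any} seven points of $E$ impose independent conditions on $|M'|$. Taking products of two sections, we see that any thirteen points of $E$ impose independent conditions on $|2M'|=|2M|$. But by \eqref{eq:sections}, $E$ imposes only $19-7=12$ conditions on $|2M|$. Since $n\ge13$, this is a contradiction.

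\emph{Step 2: $\alpha$ permutes the images of lines.}
Let $\bar\alpha$ be obtained by raising the coefficients of $\alpha$ to the $q$th power. Then $\varphi\alpha=\bar\alpha\varphi$. On $\Y_n$ we also have $\varphi\bar\alpha=\alpha\varphi$, because $\alpha$ is defined over $\F_{q^2}$. So $\alpha\times\bar\alpha$ preserves both the graph of $\varphi$ and its transpose. It follows that $(\alpha\times\bar\alpha)^*\Phi$ and $\Phi$ are proportional on $\Y_n\times\Y_n$. As $6d<n$, they are proportional in $R_{6d}\otimes R_{6d}$ by \eqref{eq:sections}.

\emph{Step 3: $\alpha$ lifts to $U$.}
Let $S$ be an irreducible surface in $\{(P,P'):\alpha\pi(P)=\pi(P')\}$. Its first projection to $\PP^2$ is finite and separable. By Bertini's theorem, the preimage in $S$ of a general line $L$ is irreducible. By Step 2, the second projection maps this preimage onto a line $L'$.

The lines with nontrivial stabilizer in $\Gamma_d$ form a family of dimension at most one, so $L'$ is not among them. Thus $\pi$ is generically injective on $L'$, and a general point of $L$ has a single preimage in $S$. Hence $S$ is the graph of a morphism $\beta$ with $\pi\beta=\alpha\pi$, and comparing degrees gives $\beta\in\PGL_3(\Fbar)$. This map normalizes $\Gamma_d$ and preserves $\pi^{-1}(\pi(\HH))=\HH$. Lemma~\ref{lem:extremal} gives $\beta\in\Gamma_d$, so $\alpha=1$.
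\end{proof}

\subsection{Five small fields}

\begin{proposition}\label{prop:five}
For $(q,n)=(17,9)$, $(19,10)$, $(23,12)$, $(32,11)$ and $(64,13)$, the curve $\Y_n$ is $\F_{q^2}$-maximal and $\Aut(\Y_n)=1$.
\end{proposition}

\begin{proof}
Maximality holds because $n\mid q+1$. We use the equation \eqref{eq:Psi} and the differentials of Lemma~\ref{lem:Yn}, which we identify with their numerators. Let $\alpha$ be an automorphism.

\smallskip
\emph{The case $q=17$.} The curve is a smooth plane quartic. In the coordinates $s=1/(x+y)$ and $t=(x+6)/(x+y)$, it is
\[
t^3+12s(s+3)\,t+2s(s+3)(s-1)^2=0 ,
\]
with a hyperflex $O$ at infinity. If $\alpha$ fixes $O$, then $\alpha(s,t)=(\lambda s+\mu,\,at)$, since there is no term in $t^2$. The map on $s$ preserves $\{0,-3\}$ and fixes $1$, so it is the identity. Then $a^2=a^3=1$. Thus $O$ has trivial stabilizer.

The affine $\F_{17}$-points are $(0,0)$ and $(14,0)$, which are ordinary flexes, and
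\begin{gather*}
(1,0),\ (5,4),\ (5,14),\ (5,16),\ (6,1),\ (7,16),\ (8,2),\ (9,7),\\
(10,5),\ (10,13),\ (10,16),\ (11,9),\ (11,16),\ (12,5),\ (15,4).
\end{gather*}
If $F$ is the polynomial above, the values of $F_{ss}F_t^2-2F_{st}F_sF_t+F_{tt}F_s^2$ at these fifteen points are $8,1,7,11,8,13,14,13,1,8,15,7,1,15,15$. So $O$ is the only hyperflex over $\F_{17}$.

The Frobenius of $\F_{17}$ acts on $\Aut(\Y_9)$ with order at most two. A group of even order has an odd number of involutions, so one of them would be defined over $\F_{17}$ and would fix $O$. Hence $|\Aut(\Y_9)|$ is odd. As $p>2g+1$, the action is tame and the characteristic zero classification \cite[Theorem~6.5.2]{Dol} applies. A nontrivial group would be $C_3$ or $C_9$, with its subgroup of order three generated by a homology centered at a hyperflex. That hyperflex would be defined over $\F_{17}$, hence equal to $O$, a contradiction.

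\smallskip
\emph{The case $q=19$.} The genus is $4$, with basis $1,x,x^2,y$. So $\alpha$ extends to the unique quadric containing the canonical curve, the cone $\PP(1,1,2)$. With $t=y+10x^2+2x+4$, the homogenized equation is $t^3+f_4t+f_6=0$, where
\begin{align*}
f_4&=4x^4-2x^3z+5x^2z^2-4xz^3+10z^4,\\
f_6&=5x^6+5x^5z-2x^4z^2+11x^3z^3-4xz^5+12z^6 .
\end{align*}
After rescaling, $\alpha$ fixes $t$ and acts on $(x,z)$ by a matrix $A$ that fixes $f_4$ and $f_6$. The classical invariants of $f_4$, of weights $4$ and $6$, are $I=6$ and $J=17$. Both are nonzero, so $(\det A)^2=1$.

For a binary form $f$, put $f^*=f(\partial_z,-\partial_x)$. Then $A$ fixes the covariants $Q_1=f_4^*f_6$, $Q_2=Q_1^*f_4$ and $Q_3=Q_2^*f_4$, which have even weight. Up to nonzero scalars, they are
\[
5x^2+5xz+7z^2,\qquad 3x^2+7z^2,\qquad 2x^2+6xz+z^2 .
\]
These are linearly independent modulo $19$. Hence $A=\pm1$ and $\alpha=1$.

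\smallskip
\emph{The case $q=23$.} Here $M$ is canonical. The canonical ideal is generated by the nine quadrics of $\Sigma$ and one further quadric. The latter occurs in no linear syzygy, because the ideal of $\Sigma$ is prime. No proper subspace of the span of the nine quadrics supports all linear syzygies, because these generate the Koszul relations. So this span is invariant, and $\alpha$ extends to $\Sigma$. Therefore $\alpha(x,y)=(\lambda x+\mu,\ ay+bx+c)$.

With $s=x-3/2$ and $t=y+4x+10/3$, we have
\[
\tfrac13\Psi_{12}=t^4+\bigl(8s^3-154s-\tfrac{770}3\bigr)t^2+(-44s^4+\cdots)\,t+\cdots .
\]
There is no term in $t^3$, so $\alpha$ multiplies $t$ by $a$. The coefficient of $t^2$ then forces $\alpha$ to fix $s$ and gives $a^2=1$. The coefficient of $t$ gives $a=1$.

\smallskip
\emph{The case $q=32$.} The genus is $5$, and
\[
\Psi_{11}=xy^3+y^2+(x^4+x^2+x+1)y+x^5+x^4+x^3+x+1 .
\]
The function $x$ defines the unique $g^1_3$, whose residual series is spanned by $1,x,y$. So $\alpha$ is a projectivity of this quintic that fixes its node $(0:1:0)$. The two tangents there are $x=0$ and the line at infinity, with intersection multiplicities $3$ and $4$. Each is therefore preserved, and $\alpha(x,y)=(\lambda x,\ ay+bx+c)$. The coefficient of $y^2$ gives $b=c=0$. The terms $1$, $x$ and $y$ then give $\lambda=a=1$.

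\smallskip
\emph{The case $q=64$.} The genus is $8$, and
\begin{align*}
\Psi_{13}&=y^4+y^3+xy^2+(x^5+x^4+x^3+x+1)y+x^6+x^5+x^2+x+1\\
&=f_0^2+(x+y)f_1^2+xyf_2^2 ,
\end{align*}
where $f_0=y^2+x^3+x+1$, $f_1=y+x^2+1$ and $f_2=x^2+x+1$. The Cartier operator acts by $f\mapsto(\partial_x\partial_y(f\Psi_{13}))^{1/2}$ \cite{SV}. It sends the basis $1,x,y,xy,x^2,y^2,x^3,x^2y$ to
\[
f_2,\quad f_1,\quad f_1,\quad f_0,\quad xf_2,\quad yf_2,\quad xf_1,\quad xf_1 .
\]
Its kernel is spanned by $x+y$ and $x^2(x+y)$. So $\alpha$ acts on $x^2$, and hence on $x$, by a M\"obius transformation. The series residual to twice this pencil is spanned by $1,x,y$. Thus $\alpha$ is a projectivity fixing $(0:1:0)$, where the only tangent is the line at infinity.

Therefore $\alpha(x,y)=(\lambda x+\mu,\ ay+bx+c)$. The terms $y^4$ and $y^3$ give $a=1$. The terms $x^5y$ and $x^3y$ give $\lambda=1$, and $x^4y$ gives $\mu=0$. Finally, the coefficient of $y^2$ gives $b=c=0$.
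\end{proof}

\subsection{Maximal curves of large genus with few automorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q\ge3m(q)$, so that $\gamma(q)\ge2$, and let $G$ be extremal. By Lemma~\ref{lem:extremal} and part 2 of Theorem~\ref{thm:MW}, the curve $\HH/G$ has genus $\gamma(q)$ and trivial automorphism group. Moreover, nonconjugate groups give nonisomorphic curves. This proves (ii).

For odd $q$, part (i) follows from Theorem~\ref{thm:Yn} and Proposition~\ref{prop:five}. The same two results cover $q=32,64,128$, and (ii) covers all even $q\ge256$.

For (iii), apply part 1 of Theorem~\ref{thm:MW} with $k=m(q)$. Since $\gamma(q)$ is the genus of a quotient by a group of order $k$, it exceeds the bound stated there. So every maximal curve $\X$ of genus at least $\gamma(q)$ is isomorphic to some $\HH/G$ with $|G|\le m(q)$. If $\Aut(\X)=1$, then $N(G)=G$, and $G$ is extremal by Proposition~\ref{prop:small}. Lemma~\ref{lem:extremal} gives the genus and the number of classes.
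\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We first exhibit a group $G_0$ of order $m_0$ with $g(\HH/G_0)=\gamma_0$ and $[N(G_0):G_0]\le24$.

If $q\equiv2\pmod3$, let $G_0$ be generated by the cyclic permutation $\tau$ and $\operatorname{diag}(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity. The fixed points of its nontrivial elements are the coordinate points and the points $(1:\zeta^i:\zeta^j)$. None lies on $\HH$, so \eqref{eq:RH} gives the genus. The normalizer is contained in the Hessian group, of order $216$.

If $q$ is odd and $q\not\equiv2\pmod3$, take $G_0=T[2]\rtimes\langle\tau\rangle$. The sum in \eqref{eq:RH} is $3(q+1)+16$. Since $1-\tau$ is bijective on $T_0/T[2]$, we have $N(G_0)=\Gamma_2$. If $q$ is a power of $4$, take $G_0$ extremal. In all cases, part 2 of Theorem~\ref{thm:MW} gives $|\Aut(\HH/G_0)|\le24$.

Now let $\X$ be maximal of genus greater than $\gamma_0$. As in the previous proof, $\X\simeq\HH/G$ with $|G|\le m_0$. Suppose that $|N(G)|<q$. By Proposition~\ref{prop:small}, in the three respective cases $G$ has order $9$, is conjugate to $G_0$, or is extremal. Each possibility gives $g(\X)\le\gamma_0$ by \eqref{eq:RH}, a contradiction. Hence $|\Aut(\X)|\ge|N(G)|/|G|\ge q/m_0$.
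\end{proof}

\section{Explicit families and remaining questions}\label{sec:final}

\subsection*{Explicit families}
For every odd prime power $q\ge17$, the equation
\[
\Psi_{(q+1)/2}(x,y)=0
\]
defines a curve over $\F_p$ that is $\F_{q^2}$-maximal, has genus $\near{(q-5)^2/48}$, and has no nontrivial automorphism. For every odd power $q\ge32$ of $2$, the same holds for $\Psi_{(q+1)/3}(x,y)=0$, with genus $\near{(q-8)^2/108}$. For $q\ge m(q)^3$, these are the curves attaining $\nu(q)$ in cases (c) and (f).

For primes $p>24^3$, Theorem~\ref{thm:main} reads
\[
\nu(p)=
\begin{cases}
\near{p(p-1)/42},& p\equiv10,13,19\pmod{21},\\
\near{(p-5)^2/48},&\text{otherwise}.
\end{cases}
\]
Over all prime powers, the limit points of $\nu(q)/q^2$ are exactly $\frac1{40}$, $\frac1{42}$, $\frac1{48}$, $\frac1{78}$, $\frac1{96}$ and $\frac1{108}$.

\subsection*{Remaining questions}
Some lower bound on $q$ is necessary in Theorem~\ref{thm:main}(i), since for $q\le4$ a maximal curve is Hermitian or has genus at most $2$ \cite[Chapter~10]{HKT}. We have not treated existence for $5\le q\le16$, and we have not determined $\nu(q)$ for the finitely many $q<m(q)^3$. Our method also gives no upper bound for the hyperelliptic question of \cite{BR}, whose genera lie far below the range of Theorem~\ref{thm:MW}.

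\medskip
\noindent\textbf{Question.} Is $\nu(q)=\gamma(q)$ for every $q\ge3m(q)$?

\end{document}
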